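\documentclass[letterpaper]{scrartcl}

\usepackage{mathtools,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof of the Scaling Limits of Fluctuations of Extended-Source Internal DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} Darrow proved that the fluctuations of planar extended-source internal DLA (IDLA) about the divisible sandpile, measured either at one time or across all times, converge to Gaussian random fields. That proof rests on a $\delta^{3/5}$ bound for the maximal fluctuations of both models, where $\delta$ is the lattice size. We give a short proof of the same two limit theorems, under the same hypotheses, that needs no such bound. The main step compares two independent copies of IDLA in a discrete $H^{-1}$ norm. It shows that the mean odometer of IDLA nearly solves the obstacle problem that defines the sandpile.
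\end{abstract}

\tableofcontents

\section{Introduction}

Internal diffusion-limited aggregation (IDLA) grows a random subset of a lattice one site at a time. Each new particle performs a simple random walk from a source and settles at the first vacant site it meets. The model goes back to Meakin and Deutch \cite{MD86} and to Diaconis and Fulton \cite{DF91}. In the extended-source version of Levine and Peres \cite{LP10}, the starting points discretize a fixed mass distribution, and the lattice size $\delta$ tends to zero.

The first question about either version is the shape of the cluster. For a point source, Lawler, Bramson, and Griffeath \cite{LBG92} showed that it is asymptotically a ball. Lawler \cite{Law95} gave a polynomial error bound, which was reduced to logarithmic scales by Asselah and Gaudilli\`ere \cite{AG13a,AG13b} and by Jerison, Levine, and Sheffield \cite{JLS12,JLS13}. For an extended source, the limit shape solves an obstacle problem and agrees with that of a deterministic model, the divisible sandpile \cite{LP10}. Darrow \cite{Dar20a} bounded the maximal error by $O(\delta^{3/5})$ in the plane, provided the limit shapes form a smooth flow.

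A second question concerns the error averaged against a test function. Jerison, Levine, and Sheffield \cite{JLS14} found Gaussian limits for a point source, using the martingales attached to discrete harmonic functions. Sadovnik \cite{Sad16} treated extended sources with harmonic test functions. Darrow \cite{Dar20b} then obtained Gaussian limits for all $C^4$ test functions, both for the error at a fixed time and for the lateness of the sites. More recently, Bou-Rabee, Silvestri, and Yadin \cite{BSY26} treated cylinders over vertex-transitive graphs, combining a maximal fluctuation bound with the Efron--Stein inequality.

The hard step for extended sources is to replace the test function by a harmonic one. In \cite{Dar20b} this requires the maximal error to be $o(\delta^{1/2})$, so the proof depends on the main theorem of \cite{Dar20a}. That theorem uses a thin-tentacle estimate, discrete harmonic functions with poles on the boundary, convergence rates for discrete Green's functions, and an iteration between early and late points. A parallel argument is then needed for the sandpile.

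Here we prove the two limit theorems of \cite{Dar20b}, Theorems \ref{fixedtime} and \ref{lateness} below, without any of these tools. The odometer of the sandpile vanishes at every site that is not full. We show that IDLA has this property on average: if $U$ is its mean odometer and $p$ its occupation probability, then the integral of $U(1-p)$ is $O(\delta^2\log\delta^{-1})$. This is Lemma \ref{twocopies}, and its proof is a few lines long. A stability estimate then applies to both models at once. It shows that the mean error, weighted by distance to the limiting boundary, is $o(\delta)$, which is all that the replacement step needs. One application of the martingale central limit theorem gives both results. We do not recover the $\delta^{3/5}$ bound itself.

Several of the ideas are borrowed. The martingale and the computation of its variance follow \cite{JLS14,Sad16,Dar20b}, and the summation by parts in Section \ref{latenessproof} is from \cite{Dar20b}. Contraction in $H^{-1}$ is classical for nonlinear diffusions \cite{Bre71}, and this norm has long been used for hydrodynamic limits; see \cite{CY92} and, for a continuous-time form of IDLA, \cite{GQ00}. Our stability estimate is modeled on Falk's error bound for variational inequalities \cite{Fal74}, and locating a free boundary by quadratic growth is standard in numerical analysis \cite{Noc86}. What appears to be new is Lemma \ref{twocopies} and its use in place of a maximal fluctuation bound.

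Section \ref{review} describes the models and states our mean fluctuation bound, and Section \ref{results} states the limit theorems. We prove the bound in Section \ref{meanproof} and the limit theorems in Sections \ref{fixedproof} and \ref{latenessproof}. Three deterministic facts about the limiting flow are checked in the Appendix.

\section{Review of lattice growth processes}\label{review}

We work in the setting of the October 2020 version of \cite{Dar20b}. For an integer $m\ge2$, let $\Lambda=\frac1m\mathbb{Z}^2$ and
\[
(f,g)=m^{-2}\sum_{x\in\Lambda}f(x)g(x),\qquad \|f\|_1=(|f|,1),\qquad \Delta_mf(x)=m^2\sum_{y\sim x}\big(f(y)-f(x)\big).
\]
We have $(\Delta_mf,g)=(f,\Delta_mg)$ whenever $f$ or $g$ has finite support. Functions on $\R^2$ are restricted to $\Lambda$ without comment, and $m^2s$ means $\lfloor m^2s\rfloor$ when it is used as an index. Constants $C,c>0$ may change from line to line. They never depend on $m$ or on the time.

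\begin{definition}[Concentrated mass distribution]
Let $D_0\subset\R^2$ be a compact connected domain with smooth boundary. For $1\le i\le N$, let $(Q_i^t)_{0\le t\le T_i}$ be an increasing family of compact domains in the interior of $D_0$. We require that $Q_i^t$ have area $t$, and that its boundary consist of rectifiable curves whose number and length are bounded uniformly in $t$. Let $T=\sum_iT_i$, and let $s_i:[0,T]\to[0,T_i]$ be nondecreasing functions with $\sum_is_i(s)=s$. The mass distribution at time $s$ is
\[
\sigma_s=\one_{D_0}+\sum_{i=1}^N\one_{Q_i^{s_i(s)}}.
\]
\end{definition}

All statements below concern a bounded time interval, so the case $T=\infty$ follows by truncation.

Let $D_s$ be the smash sum of $D_0$ and the sets $Q_i^{s_i(s)}$, taken closed. It is defined by an obstacle problem, and we use only the following standard description of it \cite{LP10,GS94}. The sets $D_s$ increase with $s$, and there is a continuous function $w_s$ on $\R^2$, the \emph{continuum odometer}, such that
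\begin{equation}\label{continuum}
w_s\ge0,\qquad w_s=0\ \text{ off the interior of }D_s,\qquad \Delta w_s=\one_{D_s}-\sigma_s\ \text{ as distributions}.
\end{equation}
Up to a constant factor, $w_s$ is the gap between the obstacle and its least superharmonic majorant. We write $d_s(x)=\dist(x,\partial D_s)$.

Throughout, we assume that the flow is \emph{smooth}, meaning that $s\mapsto D_s$ is a smooth isotopy. Thus $D_s=\iota_s(D_0)$ for a smooth family $(\iota_s)_{0\le s\le T}$ of diffeomorphisms of the plane. This is also the standing hypothesis of \cite{Dar20b}, where it enters through the maximal fluctuation bounds.

Let $\Omega$ be any of the sets $D_s$ or $Q_i^t$. Covering $\partial\Omega$ by disks of radius $h+1/m$ shows that, for $0\le h\le1$ and Lipschitz $F$,
\begin{equation}\label{count}
\big\|\one_{\{\dist(\cdot,\partial\Omega)\le h\}}\big\|_1\le C(h+1/m),\qquad
\Big|(F,\one_\Omega)-\int_\Omega F\Big|\le \frac Cm\big(\sup|F|+\operatorname{Lip}F\big).
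\end{equation}

To discretize the sources, list the pairs $(i,z)$ with $z\in\Lambda\cap Q_i^{T_i}$ in order of their entry times $\inf\{s:z\in Q_i^{s_i(s)}\}$. Let $z_1,z_2,\dots$ be the resulting sequence of sites. If it has fewer than $m^2T$ terms, pad it with arbitrary sites of $\Lambda\cap D_0$. Set $\sigma_{m,n}=\one_{D_0}+\sum_{k\le n}\one_{\{z_k\}}$. Then
\begin{equation}\label{sources}
\|\sigma_{m,m^2s}-\sigma_s\|_1\le C/m.
\end{equation}
Indeed, by \eqref{count} there are $m^2s+O(m)$ pairs present at time $s$. The pairs with entry time less than $s$ form an initial segment of the list. This segment contains all pairs present at time $s-1/m$, and only pairs present at time $s$, which gives \eqref{sources}.

\begin{definition}[Internal DLA]
Let $A_0=\Lambda\cap D_0$. Given $A_{k-1}$, run an independent simple random walk from $z_k$ until it first reaches a site $a_k\notin A_{k-1}$, and set $A_k=A_{k-1}\cup\{a_k\}$.
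\end{definition}

Write $\E_k$ for expectation conditional on $A_0,\dots,A_{k-1}$. Let $4m^2g_k(x)$ be the conditional expected number of steps that the $k$th walk takes from $x$. Then $g_k\ge0$ is determined by $A_{k-1}$ and vanishes outside it. Counting arrivals and departures at each site gives
\begin{equation}\label{onestep}
\E_k\one_{\{a_k\}}-\one_{\{z_k\}}=\Delta_mg_k.
\end{equation}
The \emph{occupation probability} and the \emph{mean odometer} are
\[
p_n=\E\one_{A_n},\qquad U_n=\sum_{k\le n}\E g_k.
\]

\begin{definition}[Divisible sandpile]
A site with mass greater than $1$ \emph{topples} by sharing its excess equally among its four neighbors. Start from $\sigma_{m,n}$ and topple so that every unstable site is eventually chosen. The masses converge to a limit $\nu_n\le1$ that does not depend on the order of the topplings \cite{LP10}. The \emph{odometer} $v_n$ is the total mass emitted from each site, divided by $4m^2$.
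\end{definition}

Both pairs $(q,V)=(p_n,U_n)$ and $(q,V)=(\nu_n,v_n)$ satisfy
\begin{equation}\label{pair}
0\le q\le1,\qquad q=1\text{ on }A_0,\qquad V\ge0,\qquad \Delta_mV=q-\sigma_{m,n}.
\end{equation}
A site that has toppled stays full, so the sandpile also satisfies $(v_n,1-\nu_n)=0$.

In either model, mass reaches a new site only from a full neighbor. This gives the \emph{path property}: every site carrying mass is the endpoint of a lattice path from $A_0$ whose other sites are all full. In particular, after $n$ particles all the mass lies within distance $(n+1)/m$ of $D_0$.

We need three facts about the smooth flow. They involve no probability and are proved in the Appendix.

\begin{lemma}\label{flow}
The following hold uniformly in $s\in[0,T]$.
\begin{enumerate}
\item[\textup{(a)}] $\|\Delta_mw_s-(\one_{D_s}-\sigma_s)\|_1\le C/m$.
\item[\textup{(b)}] $w_s\ge c\,d_s^2$ on $D_s\setminus D_0$.
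\item[\textup{(c)}] Let $u\in C^4(\R^2)$, and let $\psi_s$ be the harmonic function on $D_s$ that equals $u$ on $\partial D_s$. Then $\psi_s$ has an extension $\Psi_s$ with $\|\Psi_s\|_{C^{3,1/2}(\R^2)}\le C$, such that $\Psi_s(x)$ is continuous in $(s,x)$.
\end{enumerate}
\end{lemma}

The next theorem takes the place of the maximal fluctuation bounds. Set
\[
\eta=m^{-2}\log m.
\]

\begin{theorem}[Mean fluctuations]\label{mean}
Let $s\in[0,T]$ and $n=\lfloor m^2s\rfloor$, and let $(q,V)$ be either $(p_n,U_n)$ or $(\nu_n,v_n)$. Then
\begin{equation}\label{mean1}
(d_s^2,|q-\one_{D_s}|)\le C\eta,\qquad (V,1-\one_{D_s})\le C\eta,\qquad (V,1)\le C,
\end{equation}
and
\begin{equation}\label{mean2}
\|q-\one_{D_s}\|_1\le C\eta^{1/3},\qquad (d_s,|q-\one_{D_s}|)\le C\eta^{2/3}.
\end{equation}
\end{theorem}

Since $\one_{D_s}$ takes only the values $0$ and $1$, we have $|p_n-\one_{D_s}|=\E|\one_{A_n}-\one_{D_s}|$ at every site. The theorem therefore controls the random cluster itself.

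\section{Main results}\label{results}

The \emph{error function} at time $s$ and the \emph{lateness function} up to time $s$ are
\[
E_m^s=m\big(\one_{A_{m^2s}}-\nu_{m^2s}\big),\qquad
L_m^s=\sum_{k=1}^{\lfloor m^2s\rfloor}\frac km\Big(\one_{\{a_k\}}-(\nu_k-\nu_{k-1})\Big).
\]
The first compares the two models at one time. The second compares the times at which they fill each site. In both theorems below, the flow is smooth, $s\in[0,T]$, and $\psi_t$ is the harmonic function on $D_t$ with boundary values $u$. They are Theorems 3.1 and 3.2 of \cite{Dar20b}.

\begin{theorem}\label{fixedtime}
Let $u\in C^4(\R^2)$. As $m\to\infty$, $(E_m^s,u)$ converges in law to a centered normal variable with variance
\[
\int_{D_s}\psi_s^2\,(1-\sigma_s).
\]
\end{theorem}

\begin{theorem}\label{lateness}
Let $u\in C^4(\R^2)$ with $\supp u\subset D_s$. As $m\to\infty$, $(L_m^s,u)$ converges in law to a centered normal variable with variance
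\[
2\int_0^sdt\int_0^tdt'\int_{D_{t'}}\psi_t\psi_{t'}\,(1-\sigma_{t'}).
\]
\end{theorem}

The map $u\mapsto\psi_t$ is linear. By the Cram\'er--Wold device, each theorem therefore holds jointly for finitely many test functions, with covariances given by polarization.

\section{Proof of Theorem \ref{mean}}\label{meanproof}

Let $B$ be the set of sites in a disk of radius $Cm$ about the origin. By the path property, we can choose $C$ so that, for every outcome and all times up to $T$, the set $B$ contains the supports of both models, the sites of $D_T$, and all their neighbors. Let $G_B(x,y)$ be the expected number of visits to $y$ by a walk started at $x$ and killed on leaving $B$. For $f,g$ supported in $B$, define the $H^{-1}$ inner product
\[
(f,g)_*=\frac1{4m^4}\sum_{x,y\in B}f(x)G_B(x,y)g(y).
\]
This is $(f,(-\Delta_m)^{-1}g)$ with zero boundary conditions, so it is positive definite. The Green's function of a disk of radius $R$ in $\mathbb{Z}^2$ equals $\frac2\pi\log R+O(1)$ at its center \cite[Theorem 1.6.6]{Law91}. Hence $G_B(x,y)\le G_B(y,y)\le C\log m$. We will use only the two resulting properties
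\begin{equation}\label{norm}
(f,\Delta_mg)_*=-(f,g),\qquad \|f\|_*^2\le C\log m\,\|f\|_1^2,
\end{equation}
which hold when $f$, $g$, and $\Delta_mg$ are supported in $B$.

\begin{lemma}\label{twocopies}
For all $n\le m^2T$, we have $(U_n,1-p_n)\le C\eta$.
\end{lemma}

\begin{proof}
Run an independent copy of the IDLA with the same sources, and mark its quantities with primes. Let $\xi_k=\one_{A_k}-\one_{A_k'}$. The increment $\xi_k-\xi_{k-1}=\one_{\{a_k\}}-\one_{\{a_k'\}}$ has $\|\cdot\|_1$-norm at most $2m^{-2}$. By \eqref{onestep}, its mean given the past of both copies is $\Delta_m(g_k-g_k')$. Expanding the square and using \eqref{norm},
\[
\E\|\xi_k\|_*^2-\E\|\xi_{k-1}\|_*^2\le-2\,\E(\xi_{k-1},g_k-g_k')+Cm^{-4}\log m.
\]
By the symmetry between the copies, the first term on the right equals $-4\,\E(\xi_{k-1},g_k)$. Now $g_k$ is nonnegative, is supported in $A_{k-1}$, and is independent of the second copy. So, for $k\le n$,
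\[
\E(\xi_{k-1},g_k)=\E(1-\one_{A_{k-1}'},g_k)=(1-p_{k-1},\E g_k)\ge(1-p_n,\E g_k).
\]
Summing over $k\le n$ and using $\xi_0=0$, we obtain
\[
0\le\E\|\xi_n\|_*^2\le-4(1-p_n,U_n)+Cnm^{-4}\log m.\qedhere
\]
\end{proof}

From now on the two models are treated together. Both pairs $(q,V)$ satisfy \eqref{pair} and $(V,1-q)\le C\eta$. Write $\rho=\one_{D_s}$, $w=w_s$, and $d=d_s$.

\begin{proof}[Proof of Theorem \ref{mean}, Step 1]\let\qed\relax
We compare $V$ with the continuum odometer. Let $r=\Delta_mw-(\rho-\sigma_{m,n})$. By Lemma \ref{flow}(a) and \eqref{sources}, $\|r\|_1\le C/m$, and so $\|r\|_*^2\le C\eta$. Since $\Delta_m(V-w)=q-\rho-r$, the first identity in \eqref{norm} gives
\[
(q-\rho,V-w)=(q-\rho,r)_*-\|q-\rho\|_*^2\le\tfrac14\|r\|_*^2.
\]
Because $w\rho=w$, the left side equals $(V,1-\rho)+(w,1-q)-(V,1-q)$. Therefore
\begin{equation}\label{stability}
(V,1-\rho)+(w,1-q)\le C\eta.
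\end{equation}
Both terms on the left are nonnegative. In particular, the second bound in \eqref{mean1} holds.
\end{proof}

\begin{proof}[Step 2]
We convert \eqref{stability} into bounds on distances. Inside $D_s$ we have $|q-\rho|=1-q$, which vanishes on $D_0$. So Lemma \ref{flow}(b) gives
\[
(d^2\rho,|q-\rho|)\le C(w,1-q)\le C\eta.
\]

For the outside, let $\phi$ be the squared distance to the closed $(1/m)$-neighborhood of $D_s$. At any site $x$, the function $\phi$ is touched from above by $|\cdot-y|^2$, where $y$ is a point of that neighborhood nearest to $x$. Hence $\Delta_m\phi\le4$. Moreover, $\phi$ vanishes at the sites of $D_s$ and at their neighbors, so in fact $\Delta_m\phi\le4(1-\rho)$. As $\sigma_{m,n}$ is supported in $D_0$,
\[
(\phi,q)=(\phi,\Delta_mV)=(\Delta_m\phi,V)\le4(V,1-\rho)\le C\eta.
\]
Outside $D_s$ we have $|q-\rho|=q$ and $d^2\le2\phi+2m^{-2}$. Since $(1,q)=(1,\sigma_{m,n})\le C$, the first bound in \eqref{mean1} follows. The third follows from
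\[
4(V,1)=(|x|^2,\Delta_mV)\le(|x|^2,q)\le C(1+\phi,q)\le C.
\]

Finally, take $h=\eta^{1/3}\ge1/m$ and split the sites according to whether $d\le h$. By \eqref{count} and \eqref{mean1},
\[
\|q-\rho\|_1\le Ch+Ch^{-2}\eta\le C\eta^{1/3}.
\]
By Cauchy--Schwarz, $(d,|q-\rho|)^2\le(d^2,|q-\rho|)\,\|q-\rho\|_1\le C\eta^{4/3}$. This proves \eqref{mean2}.
\end{proof}

\section{Proof of Theorem \ref{fixedtime}}\label{fixedproof}

It is no harder to average over time, and doing so will also give Theorem \ref{lateness}. For $t,t'\in[0,T]$, set
\[
K(t,t')=\int_{D_{t\wedge t'}}\psi_t\psi_{t'}\,(1-\sigma_{t\wedge t'}).
\]

\begin{proposition}\label{general}
Let $u\in C^4(\R^2)$, and let $\mu$ be a finite signed measure on $[0,T]$. Then $\int(E_m^t,u)\,\mu(dt)$ converges in law to a centered normal variable with variance $\iint K(t,t')\,\mu(dt)\,\mu(dt')$.
\end{proposition}

Theorem \ref{fixedtime} is the case in which $\mu$ is a unit mass at $s$.

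We use the martingale central limit theorem in the following form \cite[Corollary 3.1 and the remarks after it]{HH80}. Suppose that, for each $m$, we have finitely many martingale differences $Y_k$ with $|Y_k|\le C/m$. If the sum of their conditional variances converges in probability to a constant, then $\sum_kY_k$ converges in law to a centered normal variable with that variance.

We may assume that $u$ has compact support. To see this, let $q$ be $\one_{A_{m^2T}}$ or $\nu_{m^2T}$, and suppose that $q$ is nonzero at a site at distance more than $2$ from $D_T$. The path property then gives $m$ full sites at distance at least $1$ from $D_T$, so that $(d_T^2,|q-\one_{D_T}|)\ge1/m$. By \eqref{mean1}, this is impossible for the sandpile when $m$ is large. For IDLA it has probability at most $Cm\eta\to0$, by Markov's inequality. Both models increase with time. So, with probability tending to one, cutting off $u$ outside the $2$-neighborhood of $D_T$ changes none of the variables $(E_m^t,u)$.

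\begin{proof}[Proof of Proposition \ref{general}, Step 1]\let\qed\relax
We approximate $(E_m^t,u)$ by a sum of martingale differences, uniformly in $t$. Let $n=\lfloor m^2t\rfloor$, and let $\Psi_t$ be as in Lemma \ref{flow}(c). The functions $u$ and $\Psi_t$ are Lipschitz and agree on $\partial D_t$. By Taylor's formula, $\Delta_m\Psi_t=\Delta\Psi_t+O(m^{-3/2})$, where $\Delta\Psi_t$ is bounded and vanishes on $D_t$. Thus
\[
|u-\Psi_t|\le Cd_t,\qquad|\Delta_m\Psi_t|\le Cm^{-3/2}+C(1-\one_{D_t}).
\]
Theorem \ref{mean}, applied to both models, now gives
\begin{equation}\label{errors}
\E\,(|u-\Psi_t|,|\one_{A_n}-\nu_n|)\le C\eta^{2/3},\qquad(|\Delta_m\Psi_t|,U_n+v_n)\le Cm^{-3/2}.
\end{equation}

For a bounded function $f$, let $X_k(f)=f(a_k)-\E_kf(a_k)$. Define
\[
M_t=\frac1m\sum_{k\le n}X_k(\Psi_t),\qquad\beta_k^t=\E_k\Psi_t(a_k)-\Psi_t(z_k).
\]
By \eqref{onestep}, $\beta_k^t=m^2(\Delta_m\Psi_t,g_k)$. Hence
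\begin{equation}\label{drift}
\E\sum_{k\le n}|\beta_k^t|\le m^2(|\Delta_m\Psi_t|,U_n)\le Cm^{1/2}.
\end{equation}
Write $u=\Psi_t+(u-\Psi_t)$, and pair $\Psi_t$ with
\[
\one_{A_n}-\nu_n=\sum_{k\le n}\big(\one_{\{a_k\}}-\one_{\{z_k\}}\big)-\Delta_mv_n.
\]
This gives the identity
\[
(E_m^t,u)=M_t+\frac1m\sum_{k\le n}\beta_k^t-m(\Delta_m\Psi_t,v_n)+m(u-\Psi_t,\one_{A_n}-\nu_n).
\]
By \eqref{errors} and \eqref{drift},
\[
\sup_{t\le T}\E\big|(E_m^t,u)-M_t\big|\le Cm^{-1/2}+Cm\eta^{2/3}\le Cm^{-1/3}(\log m)^{2/3}.
\]
It therefore suffices to find the limit of $\int M_t\,\mu(dt)$.
\end{proof}

\begin{proof}[Step 2]
We have $\int M_t\,\mu(dt)=\sum_kY_k$, where
\[
Y_k=\frac1m\int\one_{\{k\le m^2t\}}X_k(\Psi_t)\,\mu(dt)
\]
are martingale differences bounded by $C/m$. Their conditional variances add up to $\iint K_m(t,t')\,\mu(dt)\,\mu(dt')$, with
\[
K_m(t,t')=m^{-2}\sum_{k\le m^2(t\wedge t')}\E_k\big[X_k(\Psi_t)X_k(\Psi_{t'})\big].
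\]
Fix $t$ and $t'$, and put $\tau=t\wedge t'$, $n=\lfloor m^2\tau\rfloor$, and $F=\Psi_t\Psi_{t'}$. The $k$th summand is
\[
\E_kF(a_k)-\big(\Psi_t(z_k)+\beta_k^t\big)\big(\Psi_{t'}(z_k)+\beta_k^{t'}\big)
=F(a_k)-F(z_k)-X_k(F)+O\big(|\beta_k^t|+|\beta_k^{t'}|\big).
\]
The $X_k(F)$ are bounded and orthogonal, so $\E|\sum_{k\le n}X_k(F)|\le Cm$. Together with \eqref{drift}, this yields
\[
\E\big|K_m(t,t')-(F,\one_{A_n}-\sigma_{m,n})\big|\le C/m.
\]
By \eqref{mean2} and \eqref{sources}, replacing $\one_{A_n}-\sigma_{m,n}$ by $\one_{D_\tau}-\sigma_\tau$ costs at most $C\eta^{1/3}$ in expectation. By \eqref{count}, $(F,\one_{D_\tau}-\sigma_\tau)=K(t,t')+O(1/m)$. Hence
\[
\sup_{t,t'}\E|K_m(t,t')-K(t,t')|\le C\eta^{1/3}\longrightarrow0,
\]
and the martingale central limit theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{lateness}}\label{latenessproof}

We first drop the condition on the support of $u$, as is also done in \cite{Dar20b}.

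\begin{lemma}
For every $u\in C^4(\R^2)$, $(L_m^s,u)$ converges in law to a centered normal variable with variance
\begin{equation}\label{fullvariance}
s^2K(s,s)-2s\int_0^sK(s,t)\,dt+2\int_0^sdt\int_0^tK(t,t')\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_k=m(\one_{A_k}-\nu_k)$ and $n=\lfloor m^2s\rfloor$, so that $E_m^t=e_{\lfloor m^2t\rfloor}$. Summation by parts gives the exact identity
\[
L_m^s=m^{-2}\sum_{k=1}^nk(e_k-e_{k-1})=m^{-2}\Big(ne_n-\sum_{k=0}^{n-1}e_k\Big)=sE_m^s-\int_0^sE_m^t\,dt.
\]
Apply Proposition \ref{general}, taking $\mu$ to be a mass $s$ at the point $s$ minus Lebesgue measure on $[0,s]$.
\end{proof}

If $\supp u\subset D_s$, then $u$ vanishes on $\partial D_s$ by continuity, and so $\psi_s=0$. The first two terms of \eqref{fullvariance} vanish, and the third is the variance in Theorem \ref{lateness}. \qed

\section{Directions for further research}

The proof of Lemma \ref{twocopies} uses nothing about the geometry of the sources or of the limit shape. Smoothness of the flow enters only through \eqref{count} and Lemma \ref{flow}. It would be interesting to know what happens at times when $\partial D_s$ is singular, for instance when two fronts meet or a hole closes.

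In dimension three, the natural normalization requires the distance-weighted error to be $o(m^{-3/2})$, and the exponent $4/3$ in \eqref{mean2} falls short of this. Some information is lost in Lemma \ref{twocopies} when $p_{k-1}$ is replaced by $p_n$. The proof actually bounds the larger sum $\sum_{k\le n}(1-p_{k-1},\E g_k)$, which may give sharper estimates for time averages such as the lateness function.

\appendix
\section{Appendix: estimates for the limiting flow}

\begin{proof}[Proof of Lemma \ref{flow}(a)]
Let $f=\one_{D_s}-\sigma_s$. Since $w_s$ has compact support, \eqref{continuum} gives $w_s=\frac1{2\pi}\log|\cdot|*f$. Identify $\R^2$ with $\mathbb{C}$. From $(z-1)(z+1)(z-i)(z+i)=z^4-1$ we get
\[
\Delta_mw_s(x)=\int_{\R^2}\kappa(z)f(x-z/m)\,dz,\qquad\kappa(z)=\frac1{2\pi}\log|1-z^{-4}|.
\]
The kernel $\kappa$ has logarithmic singularities and decays like $|z|^{-4}$. By Jensen's formula, the mean of $\log|1-z^{-4}|$ on the circle $|z|=R$ is $4\log^+(1/R)$. So $\int\kappa=\int_0^14R\log(1/R)\,dR=1$.

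We also have $\|f(\cdot-y)-f\|_1\le C(|y|+1/m)$ for all $y\in\R^2$. For $|y|\le1$ this follows from \eqref{count}, and for $|y|>1$ it holds because $f$ is bounded and has bounded support. Therefore
\[
\|\Delta_mw_s-f\|_1\le\frac Cm\int|\kappa(z)|(1+|z|)\,dz\le\frac Cm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}(b)]
Let $Q=\bigcup_iQ_i^{T_i}$, a compact subset of the interior of $D_0$. Let $\Gamma_t$ be the Green's function of $-\Delta$ in the interior of $D_t$. We first recall why Hopf's bound holds uniformly:
\begin{equation}\label{hopf}
\Gamma_t(x,y)\ge c\,d_t(x)\qquad(x\in D_t,\ y\in Q,\ 0\le t\le T).
\end{equation}
By smoothness, there is $R>0$ such that every point of every $\partial D_t$ lies on a disk of radius $2R$ contained in $D_t$. The triples $(t,x,y)$ in \eqref{hopf} with $d_t(x)\ge R$ form a compact set. Near any one of them, $\Gamma_t$ is at least the Green's function of a fixed connected subdomain containing $x$ and $y$. Hence $\Gamma_t(x,y)\ge c$ on this set. If $d_t(x)<R$, let $x_0$ be the center of the disk at the boundary point nearest to $x$. The minimum principle in the annulus $R<|\cdot-x_0|<2R$ gives $\Gamma_t(x,y)\ge c\log_2(2R/|x-x_0|)$. Since $|x-x_0|=2R-d_t(x)$, this proves \eqref{hopf}.

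Now let $x\in D_s\setminus D_0$ and $d=d_s(x)$. Let $\lambda>0$ bound the speed of the isotopy on $D_0$, so that $t\mapsto d_t(x)$ is $\lambda$-Lipschitz. The point $x$ lies on $\partial D_{t_0}$ for some $t_0\le s$, and $d\le\lambda(s-t_0)$. So the time $t=s-d/(2\lambda)$ satisfies $t\ge t_0$, $x\in D_t$, and $d_t(x)\ge d/2$.

The function $w_s-w_t$ is nonnegative on $\partial D_t$ and solves $-\Delta(w_s-w_t)=\sigma_s-\sigma_t$ inside. The right side is nonnegative, is supported in $Q$, and has integral $s-t$. By the minimum principle and \eqref{hopf},
\[
w_s(x)\ge w_s(x)-w_t(x)\ge\int\Gamma_t(x,y)(\sigma_s-\sigma_t)(y)\,dy\ge c\,d\,(s-t)\ge c\,d^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}(c)]
On the fixed domain $D_0$, the function $\psi_s\circ\iota_s$ solves a uniformly elliptic equation with no zeroth-order term, whose coefficients are smooth in space and in $s$. Its boundary values $u\circ\iota_s$ depend continuously on $s$ in $C^4$. For such equations, the global Schauder estimate bounds the $C^{3,1/2}$ norm of a solution by the $C^{3,1/2}$ norm of its boundary data and the $C^{1,1/2}$ norm of the right side \cite[Chapter 6]{GT01}. Applied to these solutions and their differences, it shows that $s\mapsto\psi_s\circ\iota_s$ is bounded and continuous in $C^{3,1/2}(D_0)$. Apply a fixed bounded linear operator extending $C^{3,1/2}(D_0)$ functions to compactly supported $C^{3,1/2}$ functions on the plane \cite[Lemma 6.37]{GT01}, and compose with $\iota_s^{-1}$.
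\end{proof}

\end{document}
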